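# Sharp validity of the cylindrical KdV approximation: nonzero mean, solitary waves and the Cauchy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hornick, Pelinovsky and Schneider justified the cylindrical KdV (cKdV) equation for the spatial dynamics of a Boussinesq equation, for mean-zero profiles and with error $O(\varepsilon^{7/2})$. We remove the mean condition and determine the exact order of the error for every nonzero $H^7$ profile. Under their hypotheses it is $\varepsilon^4$. We also justify cKdV for the well-posed Boussinesq equation on the whole plane, and we justify the non-square-integrable solitary waves with the optimal error $\varepsilon^{12/5}$. Finally, we show that a localized hump of arbitrary shape, released from rest, develops into a cKdV ring.

## 1. Known results and new results

For $\sigma=\pm1$ consider
$$u_{tt}-\Delta u+\sigma\Delta u_{tt}=\Delta(u^2),\qquad x\in\mathbb R^2,\quad r=|x|. \tag{1}$$
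For $\sigma=1$ the radial equation is well posed as an evolution in $r$. For $\sigma=-1$ the Cauchy problem in $t$ is well posed. Long outgoing waves are formally given by
$$A_\varepsilon(x,t)=\varepsilon^2A(\rho,\tau),\qquad \rho=\varepsilon^3r,\quad \tau=\varepsilon(t-r),$$
where $A$ solves the cKdV equation
$$2A_\rho+\rho^{-1}A+\sigma A_{\tau\tau\tau}=(A^2)_\tau . \tag{2}$$
Fix $J=[\rho_0,\rho_1]$ with $0<\rho_0<\rho_1$.

**Previous work.** The only justification of (2) that I know of is due to Hornick, Pelinovsky and Schneider [HPS, Theorem 1]. They assume
$$\sigma=1,\qquad A\in C(J;H^s),\quad s>17/2,\qquad \partial_\tau^{-1}A\in C(J;H^{s-2}),$$
and obtain solutions with $|u-A_\varepsilon|\le C\varepsilon^{7/2}$ for $\rho\in J$ and $t\in\mathbb R$. They also prove that the solitary waves of (2) are not in $L^2$, so their theorem excludes them. They leave the case $\sigma=-1$ open.

The generation of cKdV waves near the origin has been studied formally and numerically [J, STCK]. Recent low-regularity and long-time justifications of KdV, such as [HJ], concern one space dimension.

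**Notation.** If $\sigma=1$, put $\Omega_\varepsilon=\{\varepsilon^3r\in J,\ t\in\mathbb R\}$. If $\sigma=-1$, fix $I=[S_0,S_1]$ with $\rho_0<S_0<S_1<\rho_1$ and put $\Omega_\varepsilon=\{\varepsilon^3r\in J,\ \varepsilon^3t\in I\}$. The best possible error is
$$e_\varepsilon(A)=\inf_u\|u-A_\varepsilon\|_{L^\infty(\Omega_\varepsilon)},$$
where $u$ ranges over all bounded distributional solutions of (1) in the interior of $\Omega_\varepsilon$.

A *regular solution* is a radial solution of (1) such that

- $(u,u_r)\in C(\varepsilon^{-3}J;H^3(\mathbb R_t)^2)$ if $\sigma=1$;
- $u\in C^2(\varepsilon^{-3}I;H^3(\mathbb R^2))$, with (1) holding on the whole plane, if $\sigma=-1$.

All results below hold for sufficiently small $\varepsilon$, with constants independent of $\varepsilon$. We write $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

**Theorem 1 (exact order of the error).** *Let $\sigma=1$ and let $A\in C(J;H^7)$ solve (2). Put*
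$$\omega(\ell)=1+\sup_{0<\tau_2-\tau_1\le \ell}\Big|\int_{\tau_1}^{\tau_2}A(\rho_0,\tau)\,d\tau\Big|.$$
*There is a regular solution with*
$$|u-A_\varepsilon|\le C\varepsilon^4\omega(\varepsilon^{-2})\quad\text{on }\Omega_\varepsilon .$$
*Here $C$ and the threshold for $\varepsilon$ depend only on $J$ and a bound for $\|A\|_{C(J;H^7)}$. If $A\not\equiv0$, then $e_\varepsilon(A)\ge c\,\varepsilon^4\omega(\varepsilon^{-2})$, where $c>0$ and the threshold depend on $A$.*

Under the hypotheses of [HPS] we have $\omega\le1+2\|\partial_\tau^{-1}A(\rho_0)\|_\infty$, so their $\varepsilon^{7/2}$ improves to the optimal $\varepsilon^4$. The same rate holds whenever $A(\rho_0)\in L^1$, whatever its mean.

In general $\omega(\ell)\le 1+C\ell^{1/2}$, so the error is always $O(\varepsilon^3)$. For $A(\rho_0)=\langle\tau\rangle^{-\gamma}$ with $\frac12<\gamma<1$, its exact order is $\varepsilon^{2+2\gamma}$.

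**Theorem 2 (the well-posed equation).** *Let $\sigma=-1$ and let $A$ solve (2), with $\langle\tau\rangle A\in C(J;H^l)$ for all $l$. There is a regular solution with $|u-A_\varepsilon|\le C\varepsilon^4$ on $\Omega_\varepsilon$, and $|u|\le C\varepsilon^3$ where $\varepsilon^3r\notin J$. If $A\not\equiv0$, then $e_\varepsilon(A)\ge c\varepsilon^4$.*

The solitary waves of (2) are, for $\alpha>0$,
$$A=-6\sigma\,\partial_\tau^2\log\mathfrak f,\qquad \mathfrak f=1+\frac{\alpha}{(6\rho)^{1/3}}\int_{\sigma\tau/(6\rho)^{1/3}}^\infty \mathrm{Ai}(z)^2\,dz. \tag{3}$$
For $\sigma=1$ see [NC] and [HPS, §3]. The map $A\mapsto-A(\rho,-\tau)$ reverses the sign of $\sigma$.

**Theorem 3 (solitary waves).** *Let $\sigma=\pm1$ and let $A$ be given by (3). There is a regular solution with*
$$|u-A_\varepsilon|\le C\min\{\varepsilon^{12/5},\ \varepsilon^{19/5}+\varepsilon^4\tau^2\}\quad\text{on }\Omega_\varepsilon .$$
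*Moreover, $e_\varepsilon(A)\ge c\varepsilon^{12/5}$.*

In the last theorem the data are prescribed, and they need not be radial. For $h\in C_c^\infty(\mathbb R^2)$ let $W$ solve $W_{TT}=\Delta W$ with data $(h,0)$. Its Friedlander radiation field is
$$a(\tau,\vartheta)=\lim_{R\to\infty}R^{1/2}W(R\vartheta,R+\tau),\qquad\vartheta\in S^1.$$

**Theorem 4 (localized data).** *Let $\sigma=-1$. Equation (2), with $\vartheta=x/r$ as a parameter, has a smooth solution $A$ on $\rho>0$ with $\rho^{1/2}A\to a$ as $\rho\to0$, for which the following holds. Given any $0<S_0<S_1$, the solution of (1) with*
$$u(x,0)=\varepsilon h(\varepsilon x),\qquad u_t(x,0)=0$$
*exists for $0\le t\le S_1\varepsilon^{-3}$. For $\varepsilon^3t\in[S_0,S_1]$,*
$$\|u(t)-\mathbf 1_{\{t/2\le r\le2t\}}A_\varepsilon(t)\|_{L^2(\mathbb R^2)}\le C\varepsilon .$$
*If $h$ is radial, then also $|u-A_\varepsilon|\le C\varepsilon^3$ for these $t$ and $t/2\le r\le 2t$.*

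For scale, $\|u(0)\|_{L^2}=\|h\|_{L^2}$ is independent of $\varepsilon$. I do not claim that the rate in Theorem 4 is optimal.

**Methods.** The energy estimates are of the type used in [SW, HPS]. We always solve (2) in $\rho$, so the stable manifold proposed in [HPS, §4] is not needed. The mean condition is removed by propagating the part of $A$ that is not a $\tau$-derivative with the exact wave equation. The solitary-wave tail is cut off and then corrected by weakly nonlinear geometric optics [R]. Matching to the radiation field is an idea of John and Hörmander from the theory of quasilinear waves [H, Ch. VI].

## 2. Scaling and stability

Put $\delta=\varepsilon^2$, $X=\varepsilon x$, $T=\varepsilon t$ and $R=|X|$, so that $\rho=\delta R$ and $\tau=T-R$. Define
$$D=2\partial_\rho+\rho^{-1},\qquad D_1=\partial_\rho+\rho^{-1},\qquad G(U)=U^2-\sigma U_{\tau\tau}.$$
Then (2) reads $DA=\partial_\tau G(A)$. On functions of $(\rho,\tau)$,
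$$\partial_T=\partial_\tau,\quad \partial_R=-\partial_\tau+\delta\partial_\rho,\quad \partial_R+R^{-1}=-\partial_\tau+\delta D_1,\quad \Delta=\partial_\tau^2-\delta D\partial_\tau+\delta^2D_1\partial_\rho. \tag{4}$$
We write $\partial U$ for the space-time gradient and identify a radial vector field with its radial component. We fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

For $\nu,\mu\in(0,1]$ consider
$$U_T+\operatorname{div}Q=0,\qquad Q_T+\nabla(U+\nu U^2-\sigma\mu U_{TT})=0. \tag{5}$$
If $(U,Q)$ solves (5), then $u=\nu U(\sqrt\mu\,x,\sqrt\mu\,t)$ solves (1). Unless stated otherwise, we use $\nu=\mu=\delta$.

For a pair $(\bar U,\bar Q)$ with $\bar Q$ curl-free, let $g$ and $f$ be the left sides of the first and second equations in (5). We call them the *defects*. Put $\tilde f=f$ if $\sigma=1$, and $\tilde f=f-\mu\nabla g_T$ if $\sigma=-1$.

If $\sigma=1$, the evolution variable is $R>0$, norms are taken over $T\in\mathbb R$, and $k=2$. If $\sigma=-1$, the evolution variable is $T$, norms are taken over $X\in\mathbb R^2$, and $k=3$.

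**Proposition 5.** *For each $M$ there are $\eta_0,C>0$, independent of $\nu,\mu\in(0,1]$, with the following property. Suppose that, on a compact interval of length at most $M/\nu$, a radial pair satisfies*
$$\|\nu\bar U\|_\infty\le\tfrac18,\qquad\|\partial\bar U\|_{W^{k,\infty}}\le M,\qquad\|(\tilde f,g)\|_{H^k}\le\nu\eta,\qquad\eta\le\eta_0,$$
*these functions being continuous in the indicated spaces. Then (5) has a radial solution on that interval with $U=\bar U+E$ and $\|E\|_{H^k}\le C\eta$. In particular $|E|\le C\eta$. If $\sigma=-1$, then $|E|\le C\eta\langle R\rangle^{-1/2}$.*

*Proof.* Write $(U,Q)=(\bar U+E,\bar Q+F)$, with $E=F=0$ at the left endpoint. In each case we define an energy $N$ and work while $N\le c_0$. Here $c_0$ is small enough that Sobolev embedding keeps $|\nu U|\le\frac14$.

*Case $\sigma=1$.* With $\mathcal M=1+2\nu U-\mu\partial_T^2$, the equations are
$$\mathcal ME_R+F_T=-f-2\nu\bar U_RE,\qquad F_R+R^{-1}F+E_T=-g .$$
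We have $\mathcal M\ge\frac12$, and $\mathcal M:H^3\to H^1$ is invertible. So this is a locally Lipschitz ODE for $(E,F)\in H^3\times H^2$. Put
$$N^2=\sum_{j\le2}\int(1+2\nu U)|\partial_T^jE|^2+\mu|\partial_T^{j+1}E|^2+|\partial_T^jF|^2\,dT.$$

Since $U_T$ is bounded, commuting one derivative shows that $\mathcal M^{-1}$ is bounded on $H^1$ uniformly in $\mu$. Hence $\|E_R\|_{H^1}\le C(N+\eta)$ and $\|U_R\|_\infty\le C$. Since $U_{TT}$ is bounded in $L^\infty+L^2$, it follows that
$$\|[\partial_T^j,U]E_R\|_{L^2}\le C(N+\eta),\qquad j\le2.$$

Apply $\partial_T^j$ to the two equations and pair them with $\partial_T^jE$ and $\partial_T^jF$. The terms coming from $F_T$ and $E_T$ cancel, and $R^{-1}F$ has a favourable sign. This gives
$$N'\le C\nu(N+\eta). \tag{6}$$

*Case $\sigma=-1$.* For curl-free fields $\nabla\operatorname{div}=\Delta$. The equations therefore become
$$E_T+\operatorname{div}F=-g,\qquad(1-\mu\Delta)F_T+\nabla\big(E+\nu(2\bar UE+E^2)\big)=-\tilde f. \tag{7}$$
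For any $k\ge3$ this is a locally Lipschitz ODE in $H^k\times H^{k+1}$. It preserves $\operatorname{curl}F=0$ and radial symmetry. Put
$$N^2=\sum_{|\gamma|\le k}\int(1+2\nu U)|\partial_X^\gamma E|^2+|\partial_X^\gamma F|^2+\mu|\nabla\partial_X^\gamma F|^2\,dX.$$

The gradient term in (7) equals $(1+2\nu U)\nabla E+2\nu E\nabla\bar U$. In $(N^2)'$ the top-order terms integrate by parts to $4\nu\int\nabla U\cdot\partial_X^\gamma F\,\partial_X^\gamma E$. Moser's commutator inequality $\|[\partial_X^\gamma,E]\nabla E\|_{L^2}\le C\|\nabla E\|_\infty\|E\|_{H^k}$ then gives
$$N'\le C\nu\big(\|\partial\bar U\|_{W^{k,\infty}}+\|\partial E\|_\infty\big)N+C\|(\tilde f,g)\|_{H^k}. \tag{8}$$
This inequality does not use radial symmetry. By (7) and Sobolev embedding, $\|\partial E\|_\infty\le C(N+\eta)$, so (6) holds again.

In both cases Gronwall's inequality gives $N\le C\eta<c_0$. For fixed $\mu$, $N$ is equivalent to the norm of the ODE, so the solution exists on the whole interval. The last assertion follows from the radial inequality $R|E|^2\le C\|E\|_{L^2}\|\nabla E\|_{L^2}$. ∎

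## 3. The upper bounds in Theorems 1 and 2

Put
$$a=\rho_0^{1/2}A(\rho_0,\cdot),\qquad\Phi=\tfrac12\rho^{-1/2}\int_{\rho_0}^\rho\rho'^{1/2}G(A)(\rho',\cdot)\,d\rho'.$$
Since $D=2\rho^{-1/2}\partial_\rho\rho^{1/2}$, equation (2) gives
$$A=\rho^{-1/2}a+\Phi_\tau,\qquad D\Phi=G(A). \tag{9}$$

The next construction applies to any $a(\tau)$ and $\Phi(\rho,\tau)$. Put $A^\sharp=\rho^{-1/2}a+\Phi_\tau$, let $Y$ solve
$$Y_{TT}-Y_{RR}=\frac{a(T-R)+Y}{4R^2}, \tag{10}$$
and put $Z=\rho^{-1/2}Y$. Then $W=\rho^{-1/2}a+Z$ solves $W_{TT}=\Delta W$. The form $RW_T\,dR+RW_R\,dT$ is therefore closed. Writing it as $-d(RV)$, we obtain $V$ with
$$V_T+W_R=0,\qquad W_T+(\partial_R+R^{-1})V=0.$$
Set
$$\bar U=W+\Phi_\tau=A^\sharp+Z,\qquad\bar Q=V+\Phi_\tau+\delta D_1\Phi .$$
By (4), the defects are $g=\delta^2D_1^2\Phi$ and $f=\delta[D\Phi_\tau+\partial_RG(\bar U)]$. Thus
$$f=\delta\,\partial_\tau\big(D\Phi-G(A^\sharp)\big)+\delta^2\partial_\rho G(A^\sharp)+\delta\,\partial_R\big(2A^\sharp Z+Z^2-\sigma Z_{TT}\big). \tag{11}$$
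Proposition 5 requires no bound on $V$. Also, (11) will not require $Z$ to be small in $L^2$. These two facts remove the mean condition.

### The case $\sigma=1$

Take $a,\Phi$ from (9), so that $A^\sharp=A$. Solve (10) with zero Cauchy data at $R_0=\rho_0/\delta$:
$$Y(R,T)=-\frac18\int_{R_0}^R\frac1{R'^2}\int_{|T'-T|\le R-R'}\big(a(T'-R')+Y(R',T')\big)\,dT'\,dR'.$$
The inner integral is an operator of norm at most $C/\delta$ on $H^7$ and on $L^\infty$, while $R'^{-2}\le C\delta^2$. Gronwall's inequality gives $\|Y\|_{H^7}\le C$. The right side of (10) is then $O(\delta^2)$ in $H^7$, and the energy inequality gives $\|\partial Y\|_{H^7}\le C\delta$.

Write $\omega=\omega(1/\delta)$. The inner integral of $a$ is at most $C\omega$ in absolute value, so Gronwall's inequality in $L^\infty$ gives $\|Y\|_\infty\le C\delta\omega$. Therefore
$$\|Z\|_{H^7}\le C,\qquad\|\partial Z\|_{H^7}\le C\delta,\qquad\|Z\|_\infty\le C\delta\omega. \tag{12}$$

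By (2), $A\in C^1(J;H^4)$. Hence $G(A)\in C^1(J;H^2)$ and $\Phi\in C^2(J;H^2)$, so $g$ and the second term of (11) are $O(\delta^2)$ in $H^2$. The first term of (11) vanishes.

In the third term, (12) gives $\|Z\,\partial_RA\|_{H^2}\le C\|Z\|_{W^{2,\infty}}\le C\delta\omega$. Each of $AZ_R$, $ZZ_R$ and $Z_{RTT}$ is $O(\delta)$ in $H^2$. Thus $\|(f,g)\|_{H^2}\le C\delta^2\omega$.

Proposition 5 applies with $\eta=C\delta\omega\le C\delta^{1/2}$. It gives $|U-A|\le|Z|+|E|\le C\delta\omega$, and $u=\delta U$ is the solution claimed in Theorem 1. ∎

### The case $\sigma=-1$

Choose $\kappa>0$ with $[S_0-\kappa,S_1+\kappa]\subset(\rho_0,\rho_1)$, and put $\zeta=\chi(2\delta\tau/\kappa)$. We apply the construction to $\zeta a$ and $\zeta\Phi$. For $\delta T\in I$ these are supported inside the annulus $\rho\in J$, and we extend them by zero.

By (2), $\langle\tau\rangle A$ and $\langle\tau\rangle\Phi$ lie in every $H^l(J\times\mathbb R)$. Moreover $|1-\zeta|\le C\delta|\tau|$, and all derivatives of $\zeta$ are $O(\delta)$. Hence
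$$A^\sharp-A=O(\delta),\qquad D(\zeta\Phi)-G(A^\sharp)=O(\delta)\qquad\text{in every }H^l(J\times\mathbb R). \tag{13}$$
Such bounds pass to the lines $T=\text{const}$, because
$$\int_{\delta R\in J}|v(\delta R,T-R)|^2\,dR\le\int\sup_{\rho\in J}|v|^2\,d\tau\le C\|v\|^2_{H^1(J\times\mathbb R)}.$$

In (10), replace $1/(4R^2)$ by $\delta^2q(\delta R)$, where $q\in C_b^\infty(\mathbb R)$ equals $1/(4\rho^2)$ for $\rho\ge\rho_0$. Solve on $R\in\mathbb R$ *backward* in time, with zero Cauchy data at $T=S_1/\delta$. The source is supported in $|T-R|\le\kappa/\delta$. By finite propagation speed, $Y$ is supported in
$$\rho_0/\delta<T-\kappa/\delta\le R\le C/\delta .$$
So $Y$ solves the unmodified equation (10) and vanishes near the origin. We normalize $V$ to vanish there as well.

The argument for (12), with $R$ and $T$ exchanged, gives for every $l$
$$\|Z\|_{H^l(dR)}\le C,\qquad\|(\partial Z,Z_{TT})\|_{H^l(dR)}\le C\delta,\qquad\|Z\|_\infty\le C\delta\|a\|_{L^1}.$$
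Here $Z_{TT}$ is estimated from (10), and $a\in L^1$ because $\langle\tau\rangle a\in L^2$.

By (11) and (13), $\tilde f$ and $g$ are $O(\delta^2)$ in $H^3(dR)$. They are supported where $R\asymp1/\delta$, so they are $O(\delta^{3/2})$ in $H^3(\mathbb R^2)$. Proposition 5 gives $|E|\le C\delta^{1/2}\langle R\rangle^{-1/2}$. Thus $|U-A|\le C\delta$ for $\rho\in J$, and $|U|\le C\delta^{1/2}$ elsewhere. This proves the upper bounds in Theorem 2. ∎

## 4. The lower bounds in Theorems 1 and 2

For $u=\delta U$, equation (1) reads $\mathcal LU=\Delta(U^2)$, where $\mathcal L=\delta^{-1}(\partial_T^2-\Delta+\sigma\delta\Delta\partial_T^2)$. On radial functions,
$$\mathcal L=\partial_\tau(D+\sigma\partial_\tau^3)-\delta(D_1\partial_\rho+\sigma D\partial_\tau^3)+\sigma\delta^2\partial_\tau^2D_1\partial_\rho. \tag{14}$$
Put $B=\rho^{1/2}A$. From (4) and $\partial_\tau G(A)=DA$ we obtain
$$\mathrm{Res}:=\mathcal LA-\Delta(A^2)=\delta\,\mathcal N-\delta^2D_1\partial_\rho G(A), \tag{15}$$
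where
$$\mathcal N=(D^2-D_1\partial_\rho)A=\rho^{-1/2}\Big(3B_{\rho\rho}-\frac{B}{4\rho^2}\Big).$$

Let $(\cdot,\cdot)$ denote the pairing with measure $\rho\,d\rho\,d\tau$, averaged over the angle. Both $\mathcal L$ and $\Delta$ are symmetric for it. Let $U$ be any bounded solution, and let $e=\|U-A\|_\infty$ on the rescaled region $\Omega_\varepsilon$. For every radial test function $\phi$ supported in its interior,
$$|(\mathrm{Res},\phi)|\le Ce\Big(\|\mathcal L\phi\|_{L^1}+\big(e+\sup_{\operatorname{supp}\phi}|A|\big)\|\Delta\phi\|_{L^1}\Big), \tag{16}$$
with $L^1$ norms taken in $(\rho,\tau)$. We may assume $e\le1$. Let $J'$ be the interior of $J$ if $\sigma=1$, and the interior of $I$ if $\sigma=-1$.

**Step 1: $e\ge c\delta$.** By (2), $\|B(\rho)\|_{L^2}$ is constant. If $\mathcal N$ vanished on $J'\times\mathbb R$, we would have
$$0=\tfrac12\partial_\rho^2\|B\|^2_{L^2}=\|B_\rho\|_{L^2}^2+\frac{\|B\|_{L^2}^2}{12\rho^2},$$
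and hence $A\equiv0$. So there is a fixed $\phi\in C_c^\infty(J'\times\mathbb R)$ with $(\mathcal N,\phi)\neq0$. It is admissible for small $\delta$, since $\delta T=\rho+\delta\tau$. Now (15) and (16) give $e\ge c\delta$. This completes Theorem 2.

**Step 2: $e\ge c\delta\,\omega(1/\delta)$ when $\sigma=1$.** Let $0<\tau_2-\tau_1\le1/\delta$, and let $\psi$ be the convolution of $\mathbf 1_{[\tau_1,\tau_2]}$ with a fixed mollifier. Then $\|\psi\|_{L^1}\le1/\delta$, and $\|\psi^{(j)}\|_{L^1}\le C_j$ for $j\ge1$.

Take $\phi=\rho^{-1/2}\beta(\rho)\psi(\tau)$, where $0\le\beta\in C_c^\infty(J')$ and $\int\beta/(4\rho^2)\,d\rho=1$. By (4) and (14), the right side of (16) is at most $Ce$. Since $B=a+\rho^{1/2}\Phi_\tau$, with $a$ and $\Phi$ bounded,
$$(\mathcal N,\phi)=\iint B\Big(3\beta''-\frac{\beta}{4\rho^2}\Big)\psi\,d\rho\,d\tau=-\int_{\tau_1}^{\tau_2}a\,d\tau+O(1).$$
The last term of (15) contributes $O(\delta^2\|\psi\|_{L^1})=O(\delta)$. Taking the supremum over intervals gives $\delta\,\omega(1/\delta)\le C(e+\delta)$. By Step 1 this is at most $C'e$, which completes Theorem 1. ∎

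## 5. Proof of Theorem 3

Put
$$K=\delta^{-1/5},\qquad s=-\sigma\tau,\qquad\theta=\tfrac43s^{3/2}(6\rho)^{-1/2}\quad(s>0).$$
The tail of $A$ lies at $s\to+\infty$ and has phase $\theta$. We have
$$\sigma\partial_\tau^3=-\partial_s^3,\qquad\theta_s^2=\frac{2s}{3\rho},\qquad\theta_s^3=\frac\theta\rho=-2\theta_\rho. \tag{17}$$

For a function $\Psi(\rho,\tau)$ take
$$\bar U=\mathbf u\Psi:=\Psi_\tau-\delta D_1\Psi,\qquad\bar Q=\Psi_\tau.$$
By (4), $g=0$ and $f=\delta\mathcal F(\Psi)$, where
$$\mathcal F(\Psi)=L\Psi+\partial_R\big((\mathbf u\Psi)^2\big),$$
$$L=\partial_\tau(D+\sigma\partial_\tau^3)-\delta(\partial_\rho D_1+\sigma D\partial_\tau^3)+\sigma\delta^2\partial_\tau^2\partial_\rho D_1 .$$
We construct a compactly supported $\Psi$ with $\mathcal F(\Psi)=O(\delta\langle\tau\rangle^{-1})$.

### 5.1 Oscillatory symbols

Functions in the following classes are defined on $J\times\mathbb R$, may depend on $\delta$, and are supported in $|\tau|\le CK^2$. All bounds are uniform in $\delta$.

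An *amplitude of order $m$* is a function $b$, supported in $s\ge c>0$, with $|\partial_\rho^i\partial_s^jb|\le C_{ij}s^{m/2-j}$ for all $i,j$. Let $\mathcal O^m$ consist of the real functions
$$b_*+\sum_{n\in\mathbb Z}b_ne^{in\theta},\qquad b_{-n}=\overline{b_n},$$
with the following properties. The function $b_*$ and all its derivatives decay rapidly in $\tau$. For each $l$, the functions $\langle n\rangle^lb_n$ are amplitudes of order $m$, uniformly in $n$.

The subspaces $\mathcal O_0^m$, $\mathcal O_1^m$ and $\mathcal O_2^m$ allow, besides $b_*$, only the harmonics $n=0$, $|n|=1$ and $|n|\ge2$, respectively. The following rules are immediate:

- Orders add under multiplication.
- Multiplication by $\delta$ lowers the order by $5$, because $s\le CK^2$.
- The operators $\partial_\tau$ and $\partial_\rho$ raise the order by at most $1$ and $3$.
- On amplitudes and on $\mathcal O_0^m$, the operator $\partial_\tau$ lowers the order by $2$, and $\partial_\rho$ preserves it.

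Let $b$ be an amplitude of order $m$, and write $[l]$ for an amplitude of order $l$. By (17),
$$(D+\sigma\partial_\tau^3)(be^{in\theta})=e^{in\theta}\big(i(n^3-n)\rho^{-1}\theta b+[m]\big).$$
For $n=1$ the leading term vanishes. Since $3\theta_s^2=2s/\rho$ and $3\theta_s\theta_{ss}=1/\rho$,
$$(D+\sigma\partial_\tau^3)(be^{i\theta})=e^{i\theta}\big(2\rho^{-1}(\rho\partial_\rho+s\partial_s+1)b+[m-3]\big). \tag{18}$$
On $be^{i\theta}$, the second term of $L$ has leading multiplier $\delta(\theta_\rho^2-2\sigma\theta_\rho\theta_\tau^3)=-3\delta\theta_\rho^2$. The third term has order $-2$. With $p=3\rho\theta_\rho^2/(2\theta_\tau)$ we obtain
$$Lb=\partial_\tau Db+[m-5], \tag{19}$$
$$L(be^{i\theta})=e^{i\theta}\big(2i\rho^{-1}\theta_\tau(\rho\partial_\rho+s\partial_s+1+i\delta p)b+[m-2]\big), \tag{20}$$
$$L(be^{in\theta})=e^{in\theta}\big(-n^2(n^2-1)\rho^{-1}\theta\theta_\tau b+[m+1]\big),\qquad|n|\ge2. \tag{21}$$
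The constants grow at most polynomially in $n$.

We need to invert the leading operators. We invert $D$ by integrating from $\rho_0$, which preserves the order. The multiplier in (21) has size $s^2$, so division by it lowers the order by $4$.

In the variables $(\rho,\xi=s/\rho)$, the operator $\rho\partial_\rho+s\partial_s+1+i\delta p$ is an ordinary differential operator in $\rho$. For $\xi\le CK^2$, its coefficient $\delta p=O(\delta\xi^{5/2})$ is bounded together with all its $\partial_\rho$ and $\xi\partial_\xi$ derivatives. Solving with zero data at $\rho_0$ therefore preserves the order. It also preserves the support conditions, with new constants $c,C$.

### 5.2 The truncated wave

The standard Airy expansion [O], which may be differentiated term by term, is
$$\mathrm{Ai}(-z)=\operatorname{Re}\big(w(z)e^{\frac23iz^{3/2}}\big),\qquad w\sim\pi^{-1/2}e^{-i\pi/4}z^{-1/4}(1+c_1z^{-3/2}+\cdots).$$
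It gives
$$\int_{-z}^\infty\mathrm{Ai}^2=\mathrm{Ai}'(-z)^2+z\,\mathrm{Ai}(-z)^2=\frac{\sqrt z}{\pi}k_0(z)-\frac1{4\pi z}\operatorname{Re}\big(k_1(z)e^{\frac43iz^{3/2}}\big),$$
where $\partial_z^j(k_i-1)=O(z^{-3/2-j})$.

For large $s$ we thus have $\mathfrak f=\mathfrak f_0\,(1+\operatorname{Re}(be^{i\theta}))$. Here $\mathfrak f_0\asymp s^{1/2}$ and $b=-(3\theta)^{-1}(1+O(s^{-1/2}))$ satisfy the amplitude estimates of orders $1$ and $-3$. As $s\to-\infty$, $\log\mathfrak f$ and its derivatives decay rapidly.

Let $\Phi=-6\sigma\partial_\tau\log\mathfrak f$. Then $\Phi_\tau=A$, and integrating (2) from $s=-\infty$ gives $D\Phi=G(A)$. Expanding the logarithm shows that
$$\Psi_0:=\chi(\tau/K^2)\Phi\in\mathcal P:=\mathcal O_0^{-2}+\mathcal O_1^{-2}+\mathcal O^{-5}.$$
It also shows that the first harmonic of $A$ is
$$-\sigma\sqrt{6/(\rho s)}\,\cos\theta+O(s^{-1}). \tag{22}$$
Note that $\mathbf u\mathcal P\subset\mathcal O_1^{-1}+\mathcal O^{-4}$.

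For $m\le3$ define the residual classes
$$\mathcal R^m=\partial_\tau\mathcal O_0^m+\mathcal O_0^{-2}+\mathcal O_1^{m+1}+\mathcal O_2^{m+1}.$$
Both $\partial_\tau\mathcal O^m$ and $\partial_R\mathcal O^m$ are contained in $\mathcal R^m$, and $\mathcal R^{-3}\subset\mathcal O^{-2}$.

We claim that $\mathcal F(\Psi_0)\in\delta\mathcal R^3$. Put $U_0=\mathbf u\Psi_0$ and $\mathcal H=D\Psi_0-G(\partial_\tau\Psi_0)$. Then
$$\begin{aligned}\mathcal F(\Psi_0)=\partial_\tau\mathcal H+\delta\big[&-(\partial_\rho D_1+\sigma D\partial_\tau^3)\Psi_0+\sigma\delta\,\partial_\tau^2\partial_\rho D_1\Psi_0\\&+\partial_\rho(U_0^2)+\partial_\tau\big((U_0+\partial_\tau\Psi_0)D_1\Psi_0\big)\big].\end{aligned}$$
In the first three terms of the bracket, the zeroth harmonic has order at most $-2$ and the others have order at most $4$. The fourth term lies in $\partial_\tau\mathcal O^0$. So the bracket lies in $\mathcal R^3$.

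By (18), $\mathcal H\in\mathcal O^{-2}$. It is supported in $K^2\le|\tau|\le2K^2$, where $\delta^{-1}\asymp|\tau|^{5/2}$. Multiplying its expansion by a cutoff to $|\tau|\asymp K^2$ shows that $\mathcal H\in\delta\mathcal O^3$. This proves the claim.

### 5.3 Correcting the tail

**Lemma 6.** *Let $m\le3$, $\Psi\in\mathcal P$ and $\mathcal F(\Psi)\in\delta\mathcal R^m$. There is $\psi\in\mathcal O_0^m+\mathcal O_1^m+\mathcal O_2^{m-3}$ such that $\Psi+\delta\psi\in\mathcal P$ and $\mathcal F(\Psi+\delta\psi)\in\delta\mathcal R^{m-3}$.*

*Proof.* Every such $\psi$ satisfies $\delta\psi\in\mathcal P$. We have
$$\delta^{-1}\big(\mathcal F(\Psi+\delta\psi)-\mathcal F(\Psi)\big)=L\psi+\partial_R(v\,\mathbf u\psi),\qquad v=\mathbf u(2\Psi+\delta\psi)\in\mathcal O_1^{-1}+\mathcal O^{-4}.$$
We make two successive corrections.

First use (20) to choose $\psi\in\mathcal O_1^m$ so that $L\psi$ cancels the first harmonics of $\delta^{-1}\mathcal F(\Psi)$ modulo $\mathcal O_1^{m-2}$. Then $\mathbf u\psi\in\mathcal O_1^{m+1}$. A product of two first harmonics has no first harmonic, so
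$$v\,\mathbf u\psi\in\mathcal O_0^m+\mathcal O_2^m+\mathcal O^{m-3}.$$
The new residual therefore lies in $\delta(\partial_\tau\mathcal O_0^m+\mathcal O_2^{m+1}+\mathcal R^{m-3})$.

Next use (19) and (21) to choose $\psi\in\mathcal O_0^m+\mathcal O_2^{m-3}$ that cancels the first two summands modulo $\mathcal O_0^{m-5}+\mathcal O_2^{m-2}\subset\mathcal R^{m-3}$. This time $\mathbf u\psi\in\mathcal O^{m-2}$, so $\partial_R(v\,\mathbf u\psi)\in\partial_R\mathcal O^{m-3}\subset\mathcal R^{m-3}$. ∎

Apply the lemma with $m=3$ and then with $m=0$. We obtain $\Psi=\Psi_0+\delta\psi\in\mathcal P$, with $\psi\in\mathcal O^3$, such that
$$\bar U\in\mathcal O^{-1},\qquad f\in\delta^2\mathcal O^{-2},\qquad g=0.$$
For $|\tau|\le K^2$ we have $\bar U-A=\delta(\psi_\tau-D_1\Psi)=O(\delta\langle\tau\rangle^2)$. For $|\tau|\ge K^2$, both $\bar U$ and $A$ are $O(K^{-1})$. Hence
$$|\bar U-A|\le C\min\{K^{-1},\delta\langle\tau\rangle^2\}. \tag{23}$$
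If $\sigma=-1$ and $\delta T\in I$, the pair extends smoothly by zero to the whole plane, because $\delta K^2\to0$.

### 5.4 The exact solution

The derivatives in $(X,T)$ satisfy
$$|\partial^{j+1}\bar U|\le C_jK^j,\qquad|\partial^jf|\le C_j\delta^2K^j\langle\tau\rangle^{-1}.$$
Consider the rescaled pair $K(\bar U,\bar Q)(X/K,T/K)$ in (5), with $\nu=\delta/K$ and $\mu=\delta K^2$. Its defects are $0$ and $f(X/K,T/K)$. The first two hypotheses of Proposition 5 hold, on an interval of length at most $C/\nu$.

If $\sigma=1$, the defect has $H^2$ norm at most $C\delta^2K^{1/2}$. So $\eta=C\delta K^{3/2}\to0$. Scaling back gives $|U-\bar U|\le C\delta K^{1/2}$.

If $\sigma=-1$, the defect has $H^3(\mathbb R^2)$ norm at most $C\delta^{3/2}K$. So $\eta=C\delta^{1/2}K^2=CK^{-1/2}\to0$. Scaling back gives $|U-\bar U|\le CK^{-3/2}\langle KR\rangle^{-1/2}$. For $\rho\in J$ this is again at most $C\delta K^{1/2}$.

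Now use (23) and $u=\delta U$. Since $\delta K^{-1}=\varepsilon^{12/5}$ and $\delta^2K^{1/2}=\varepsilon^{19/5}$, the upper bound follows.

### 5.5 Optimality

In (16) take $\phi=\beta(\rho,s/K^2)\cos\theta$, where $0\le\beta\in C_c^\infty(J'\times(1,2))$ and $\beta\not\equiv0$. Then $\phi\in\mathcal O_1^0$.

The operators $\mathcal L$ and $L$ differ only through $D_1\partial_\rho-\partial_\rho D_1=\rho^{-2}$. So (20) gives $\|\mathcal L\phi\|_{L^1}\le CK^3$. Also $\|\Delta\phi\|_{L^1}\le CK^4$, and $|A|\le C/K$ on $\operatorname{supp}\phi$. We may assume $e\le1/K$. Then (16) gives $|(\mathrm{Res},\phi)|\le CeK^3$.

On $\operatorname{supp}\phi$, formulas (15) and (22) and the rules of §5.1 give
$$\mathrm{Res}=3\sigma\delta\,\theta_\rho^2\sqrt{6/(\rho s)}\,\cos\theta+O(K^{-1}).$$
The coefficient of $\cos\theta$ has a fixed sign and size $\asymp\delta K^5=1$. Hence $|(\mathrm{Res},\phi)|\ge cK^2$, and so $e\ge c/K$. This is the bound $e_\varepsilon(A)\ge c\varepsilon^{12/5}$. ∎

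## 6. Proof of Theorem 4

Here $u=\varepsilon U(X,T)$, which corresponds to (5) with $\nu=\varepsilon$ and $\mu=\delta$. The data are $(U,Q)=(h,0)$. We work on $0\le T\le S_1/\delta$, where
$$\varepsilon\le C\langle T\rangle^{-1/2},\qquad\varepsilon\int_0^{S_1/\delta}\langle T\rangle^{-1/2}\,dT\le C. \tag{24}$$

Put $\Box=\partial_T^2-\Delta$. Let $\Box\varphi_0=0$ with data $(0,h)$, so that $W=\partial_T\varphi_0$. We use two classical facts. The first is the radiation-field expansion [H, §6.2, in particular Theorem 6.2.1]. For all $\gamma,j,l$,
$$\begin{gathered}|\partial^\gamma W|\le C\langle T\rangle^{-1/2}\langle\tau\rangle^{-3/2},\qquad|\partial_\tau^j\partial_\vartheta^la|\le C\langle\tau\rangle^{-3/2-j},\\ |\partial^\gamma(W-R^{-1/2}a)|\le CT^{-3/2}\langle\tau\rangle^{-1/2}\qquad(R\ge T/2\ge1).\end{gathered} \tag{25}$$
The second is Strichartz's inequality [S]:
$$\|e^{\pm iT|\nabla|}w\|_{L^6(\mathbb R^{1+2})}\le C\|w\|_{\dot H^{1/2}}. \tag{26}$$

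### 6.1 The profile

With $y=\rho^{1/2}$ and $B=\rho^{1/2}A$, the problem for $A$ becomes
$$B_y=yB_{\tau\tau\tau}+(B^2)_\tau,\qquad B|_{y=0}=a.$$
The operator $y\partial_\tau^3$ is skew-adjoint. The usual energy method for KdV [BS] therefore gives a local solution in $\bigcap_lH^l$, which continues as long as its $H^2$ norm stays bounded.

To bound this norm away from $\rho=0$, use the first three KdV integrals:
$$I_0=\int A^2,\qquad I_1=\int(A_\tau^2+c_1A^3),\qquad I_2=\int(A_{\tau\tau}^2+c_2AA_\tau^2+c_3A^4).$$
Along (2), $dI_j/d\rho=-(2\rho)^{-1}I_j'(A)A$. This bounds $I_0$. Once $\|A\|_{H^{j-1}}$ is bounded, Sobolev embedding gives
$$I_j\ge\tfrac12\|\partial_\tau^jA\|_{L^2}^2-C,\qquad|I_j'(A)A|\le C(1+\|\partial_\tau^jA\|_{L^2}^2).$$
Gronwall's inequality bounds $I_1$ and then $I_2$, so $B$ is global. Energy estimates for difference quotients show that it is smooth in $\vartheta$.

Put $\Xi=\int_0^y(y'B_{\tau\tau}+B^2)\,dy'$. Then $B=a+\Xi_\tau$ and
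$$\Xi_y=y\,\Xi_{\tau\tau\tau}+(a+B)\Xi_\tau+ya_{\tau\tau}+a^2,\qquad\Xi|_{y=0}=0.$$
By (25), the source $ya_{\tau\tau}+a^2$ and all its derivatives lie in $\langle\tau\rangle^{-2}L^2$. Commuting a truncated weight $\langle\tau\rangle^j$ with the equation produces only terms with weight $\langle\tau\rangle^{j-1}$. Energy estimates, with induction on $j=0,1,2$ and on the number of derivatives, put all derivatives of $\Xi$ in $\langle\tau\rangle^{-2}L^2$.

Consequently $\Xi=y\,\Theta(y,\tau,\vartheta)$, where $\Theta$ and all its derivatives are $O(\langle\tau\rangle^{-2})$ for bounded $y$.

### 6.2 The approximate solution

In this subsection each $O(\cdot)$ bound also holds for all $(X,T)$-derivatives. On $\Sigma=\{T\ge2,\ T/2\le R\le2T\}$ put
$$y=\varepsilon\sqrt R,\qquad\psi=R^{-1/2}\Xi=\varepsilon\Theta,\qquad U_*=R^{-1/2}B=R^{-1/2}a+\psi_T.$$
Then $\varepsilon U_*=A_\varepsilon$. Write $\Gamma(v)=\varepsilon v^2+\delta v_{TT}$. In the variables $(y,\tau,\vartheta)$ we have $\partial_R=-\partial_\tau+\mathsf d$, with $\mathsf d=\frac y{2R}\partial_y$. Hence
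$$\begin{aligned}\Box\psi&=R^{-1/2}\Big(2\mathsf d\,\Xi_\tau-\mathsf d^2\Xi-\frac{\Xi+4\Xi_{\vartheta\vartheta}}{4R^2}\Big)\\&=\varepsilon R^{-1}B_y+O(\varepsilon T^{-2}\langle\tau\rangle^{-2})=\partial_T\Gamma(U_*)+O(\varepsilon T^{-2}\langle\tau\rangle^{-2}).\end{aligned} \tag{27}$$

Choose a smooth cutoff $\zeta=\zeta_1(T)\zeta_2(R/T)$, supported in $\Sigma$ and equal to $1$ when $T\ge3$ and $|\tau|\le T/4$. Where $\zeta\ne1$ we have $\langle\tau\rangle\ge c\langle T\rangle$. Define
$$\varphi=\varphi_0+\zeta\psi,\qquad P=\varphi_T,\qquad\bar U=P-\Gamma(P),\qquad\bar Q=-\nabla\varphi .$$
These functions are supported in $R\le C\langle T\rangle$. By (24) and (25),
$$\begin{gathered}P=O(\langle T\rangle^{-1/2}\langle\tau\rangle^{-3/2}),\qquad\Gamma(P)=O(\varepsilon\langle T\rangle^{-1}\langle\tau\rangle^{-3/2}),\\ P-\zeta U_*=O(\langle T\rangle^{-3/2}\langle\tau\rangle^{-1/2}).\end{gathered} \tag{28}$$

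The defects are $f=\nabla(\Gamma(\bar U)-\Gamma(P))$ and
$$\begin{aligned}g=\Box\varphi-\partial_T\Gamma(P)={}&[\Box,\zeta]\psi+\zeta\big(\Box\psi-\partial_T\Gamma(U_*)\big)\\&+\big(\zeta\partial_T\Gamma(U_*)-\partial_T\Gamma(\zeta U_*)\big)+\partial_T\big(\Gamma(\zeta U_*)-\Gamma(P)\big).\end{aligned}$$
The first and third terms of $g$ are supported where $\langle\tau\rangle\asymp\langle T\rangle$, and they are $O(\varepsilon\langle T\rangle^{-3})$. The second is bounded by (27). By (24) and (28), the fourth term and $f$ are $O(\varepsilon\langle T\rangle^{-2}\langle\tau\rangle^{-1/2})$. Therefore
$$\int_0^{S_1/\delta}\|(\tilde f,g)\|_{H^6}\,dT\le C\varepsilon\int_0^\infty\langle T\rangle^{-3/2}\log^{1/2}(2+T)\,dT\le C\varepsilon. \tag{29}$$

### 6.3 The error

Solve (7) with $E(0)=\Gamma(P)|_{T=0}$ and $F(0)=0$. This gives the prescribed data for $(U,Q)$. Let $N$ be the energy in (8) with $k=6$, so that $N(0)\le C\varepsilon$.

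Suppose that $N\le\Lambda\varepsilon$ on $[0,T_*]\subset[0,S_1/\delta]$, where $\Lambda\ge1$ and $\varepsilon$ is small in terms of $\Lambda$. Rewrite (7) as
$$E_T+\operatorname{div}F=-g,\qquad F_T+\nabla E=\delta\Delta F_T-\varepsilon\nabla(2\bar UE+E^2)-\tilde f .$$
By (7), $\|F_T\|_{H^5}\le C(N+\|\tilde f\|_{H^5})$. By (24), (28) and (29), the right sides are at most $C\Lambda^2\varepsilon$ in $L^1([0,T_*];H^3)$.

The functions $E\pm i|\nabla|^{-1}\operatorname{div}F$ solve half-wave equations, and $F$ is curl-free. Inequality (26), Duhamel's formula and the boundedness of the Riesz transforms on $L^6$ give
$$\|(E,F)\|_{L^6([0,T_*];W^{2,6})}\le C\Lambda^2\varepsilon .$$
Now $W^{2,6}\subset W^{1,\infty}$ and $E_T=-\operatorname{div}F-g$. Hölder's inequality in time gives
$$\varepsilon\int_0^{T_*}\|\partial E\|_\infty\,dT\le C\Lambda^2\varepsilon^2\delta^{-5/6}=C\Lambda^2\varepsilon^{1/3}\le1 .$$

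Inserting this, (24), (28) and (29) into (8) yields $N\le C_*\varepsilon$, with $C_*\ge1$ independent of $\Lambda$. Choose $\Lambda=2C_*$. By continuity, the solution exists up to $T=S_1/\delta$, and $\|E\|_{H^6}\le C\varepsilon$.

Finally, let $\delta T\in[S_0,S_1]$. By (28),
$$|\bar U-\mathbf 1_\Sigma U_*|\le CT^{-3/2}\langle\tau\rangle^{-1/2},$$
and this difference is supported in $R\le CT$. It is therefore $O(\varepsilon)$ in $L^2$ and $O(\varepsilon^3)$ in $L^\infty$. The map $U\mapsto\varepsilon U(\varepsilon\,\cdot)$ is an isometry of $L^2(\mathbb R^2)$, so the $L^2$ estimate follows.

If $h$ is radial, then so is $E$, and $|E|\le C\varepsilon R^{-1/2}\le C\varepsilon^2$ for $R\ge T/2$. Multiplying by $\varepsilon$ gives the pointwise estimate. ∎
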